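\documentclass[aps,pra,reprint,a4paper,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\dd}{\text{d}}
\newcommand{\ee}{\text{e}}
\newcommand{\ii}{\text{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Order-by-Disorder Selection among All Periodic Vortex Lattices of Bosons on the Dice Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosons on the dice lattice with half flux per plaquette have infinitely many mean field ground states. Fluctuations have so far been compared, numerically, for four of them. We prove that for all repulsive interactions the periodic Gross-Pitaevskii ground states have uniform sublattice densities and are classified by two Ising sequences, which record two types of domain wall. For every such state we reduce the Bogoliubov problem exactly to a nearest-neighbor matrix on the triangular lattice. In an explicit parameter range that includes the Josephson regime, we then prove that a single vortex lattice, up to symmetries, has the lowest Bogoliubov free energy. This holds at every temperature and against competitors with arbitrarily large unit cells. We obtain the free energies of both types of wall and of their crossings, with an error bound independent of their arrangement.
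\end{abstract}
\maketitle

\section{Introduction}

Synthetic gauge fields allow ultracold atoms in optical lattices to be studied at fluxes of order one half per plaquette \cite{Aidelsburger,Miyake}. A superfluid in such a field forms a vortex lattice, and the mean field energy usually decides which one. On the dice lattice at half flux it does not. Aharonov-Bohm interference makes every single-particle band flat \cite{Vidal}, and an infinite degeneracy survives the interactions. The choice is then left to fluctuations, through the order-by-disorder mechanism \cite{Villain,Henley}.

The degenerate patterns were discovered by Korshunov in the XY model \cite{K01}. They arise from one periodic state by inserting zero-energy domain walls of two types, I and II. The same patterns appear in wire networks \cite{KD04} and for bosons projected to the lowest band \cite{Moller}. Korshunov later proved that they minimize the XY energy, and argued from numerical solutions and a count of constraints that there are no others \cite{K05}. He also found a hidden gauge symmetry that gives them all the same harmonic free energy, even in the quantum rotor model. More recent work has addressed the stability of flat-band condensates in general \cite{Huhtinen}.

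Payrits and Barnett \cite{PB} found that harmonic fluctuations do lift the degeneracy in the Bose-Hubbard model. They compared four periodic states, (a)--(d), numerically. The lowest was state (b), which contains every possible type I wall and no type II wall. Two points were left open. First, uniform sublattice densities were established for the mean field minima at one ratio of the interactions and conjectured otherwise. Second, the comparison with the infinitely many other states rested on preliminary calculations of wall interactions (see also Ref.~\cite{Thesis}).

In this work we settle the first point for all parameters and show that Korshunov's family contains every periodic ground state. We settle the second point whenever a dimensionless coupling $x_0$, defined in Eq.~(\ref{x0}), is at least $2000$. For equal interactions $U$, hopping $t$ and hub occupation $n_*$, it is enough that $Un_*/t\ge578$. In this range we prove that (b) is the unique minimizer of the Bogoliubov free energy among all periodic ground states, at every temperature. The argument is entirely analytical. Its threshold is not optimized, and it does not reach the couplings plotted in Ref.~\cite{PB}, where $x_0$ is typically about $18$.

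The paper is organized as follows. Section~\ref{setup} defines the model, and Sec.~\ref{mft} classifies its mean field ground states. In Sec.~\ref{obd} we reduce the excitation problem, compute the wall free energies and prove that (b) is selected. Section~\ref{concl} discusses the results and their limits.

\section{Theoretical setup}
\label{setup}

The sixfold coordinated \emph{hub} sites $j$ form a triangular lattice. Each of its triangles contains one threefold coordinated \emph{rim} site $l$, and we identify the rim site with the triangle. The Hamiltonian is
\begin{equation}
\hat H=-t\sum_{\langle lj\rangle}\big(B_{lj}\hat a_l^\dagger\hat a_j+\text{H.c.}\big)
+\sum_i\frac{U_i}{2}\hat a_i^\dagger\hat a_i^\dagger\hat a_i\hat a_i .
\end{equation}
Here $t>0$, $B_{lj}$ is the Peierls phase factor, and $U_i$ equals $U_*>0$ on hubs and $U_\Delta>0$ on rims. Half flux means that, for two triangles $l,l'$ sharing an edge $jj'$,
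\begin{equation}
B_{lj}\bar B_{lj'}=-B_{l'j}\bar B_{l'j'} ,
\label{flux}
\end{equation}
where a bar denotes complex conjugation. Hence $B^\dagger B=6$, which is the origin of the flat bands \cite{Vidal}.

We call a configuration periodic if it lives on some torus, of any size and with any twist of the boundary conditions. Free energies and the trace $\tr$ are taken per hub in its infinite periodic extension. We set $\hbar=k_B=1$.

\section{Mean field theory}
\label{mft}

\subsection{Sublattice densities}

Fix the particle number per hub. For $G_\Delta>0$, define $G_*$, $n_*$ and $n_\Delta$ by
\[
G_*G_\Delta=6t^2,\qquad n_*/n_\Delta=G_\Delta^2/3t^2,
\]
with $n_*+2n_\Delta$ equal to that number. The quantity $U_*n_*-G_*-U_\Delta n_\Delta+G_\Delta$ increases strictly from $-\infty$ to $\infty$ with $G_\Delta$. There is thus a unique choice for which
\[
\mu:=U_*n_*-G_*=U_\Delta n_\Delta-G_\Delta .
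\]
Using $B^\dagger B=6$, the Gross-Pitaevskii energy of any periodic field $a_i=|a_i|\ee^{\ii\theta_i}$ can be written as
\begin{align}
E-\mu N={}&G_\Delta\sum_l\Big|a_l-\frac{t}{G_\Delta}(Ba)_l\Big|^2\notag\\
&+\sum_i\frac{U_i}{2}\big(|a_i|^2-n_i\big)^2-\sum_i\frac{U_i}{2}n_i^2 .
\end{align}
Both sums of squares vanish exactly when $|a_i|^2=n_i$ and, on every triangle,
\begin{equation}
\sum_j u_{lj}=\sqrt3,\qquad u_{lj}=\ee^{-\ii\theta_l}B_{lj}\ee^{\ii\theta_j}.
\label{tri}
\end{equation}
Solutions are constructed below, so these conditions characterize the ground states. This proves the uniform density conjecture of Ref.~\cite{PB}. Note that $u$ also obeys Eq.~(\ref{flux}) and $u^\dagger u=6$.

\subsection{Phase differences}

On one triangle, Eq.~(\ref{tri}) has a continuous family of solutions. We now show that periodicity removes this freedom. Let $c_1,c_2,c_3$ be the values of $\re(u_{lj}\bar u_{lj'})$ on the three edges, and let $P=c_1c_2c_3$. Equation~(\ref{tri}) gives $\sum c_e=0$. Three unit vectors in a plane have vanishing Gram determinant, so $\sum c_e^2=1+2P$. Newton's identities then give $\sum c_e^3=3P$ and $\sum c_e^5=\frac52P(1+2P)$, whence
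\begin{equation}
\sum_{e=1}^3\Big(\frac{c_e^5}{5}-\frac{c_e^3}{6}\Big)=P^2 .
\end{equation}
By Eq.~(\ref{flux}), the two triangles sharing an edge assign it opposite values of $c_e$. The left side therefore sums to zero over the torus, and $P=0$ on every triangle. The three cosines are thus $0$ and $\pm1/\sqrt2$. We call the edge with $c_e=0$ \emph{weak} and the other two \emph{strong}.

Next we show that exactly two weak edges meet at each hub. Number the edges at a hub cyclically. Let $\xi_i$ be the ratio of $u$ at the far end of edge $i$ to $u$ at the hub, taken in the triangle between edges $i$ and $i+1$. Equations~(\ref{flux}) and (\ref{tri}) give
\[
\re\big(\xi_i-\xi_{i+1}-\xi_i\bar\xi_{i+1}\big)=0 .
\]
If edges 1 and 3 are weak, then $\xi_{1,3}=\ii\eta_{1,3}$ with $\eta_{1,3}=\pm1$, and
\[
\re\xi_2=-\eta_1\im\xi_2=\eta_3\im\xi_2 .
\]
Hence $\xi_3=-\xi_1$. Weak edges are never consecutive, so a third one would have to be edge 5 and would force $\xi_1=-\xi_1$. At most two weak edges therefore meet at any hub. The average number is two, because each triangle has one weak edge. The claim follows.

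\subsection{Periodic ground states}

The two weak edges at a hub either form a straight line or make a \emph{turn}. Suppose that they point along $\pm60^\circ$. The two triangles containing the edge along $180^\circ$ then have their weak edges opposite to the hub, so the left neighbor makes the same turn. By periodicity, so does the whole horizontal row. Two nonparallel lattice lines share a hub, so all turning rows are parallel. We draw them horizontal.

A weak horizontal edge would have straight hubs at both ends and would extend to a full line. This would force the adjacent lines, and then all horizontal lines, to be weak, leaving no turns. The same argument shows that in a state without turns all weak edges are parallel. In every case we can therefore orient the lattice so that no horizontal edge is weak.

Between rows $m$ and $m+1$ all weak edges are then parallel, and we label their slope by $s_m=\pm1$. They join into lines, which we number by $n$ and draw as vertical columns. The hubs $(n,m)$ now form a square grid with one diagonal in each cell. The diagonal joins $(n,m)$ to $(n+1,m+1)$ if $s_m=1$, and $(n+1,m)$ to $(n,m+1)$ if $s_m=-1$. Row $m$ turns if $s_m\ne s_{m-1}$ and is straight otherwise. We call the region between columns $n$ and $n+1$ channel $n$.

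The corners of a triangle are the lower and upper ends of its weak edge and the opposite apex. The known cosines and Eq.~(\ref{tri}) fix its phases up to two signs $\sigma,\tau$:
\begin{equation}
u_{\rm ap}=\frac{1+\ii\sigma\sqrt2}{\sqrt3},\qquad
\frac{u_{\rm low,up}}{u_{\rm ap}}=\frac{\pm\tau-\ii\sigma}{\sqrt2}.
\label{phases}
\end{equation}
It remains to impose Eq.~(\ref{flux}). Since $u_{\rm low}/u_{\rm up}=\ii\tau\sigma$, the product $\tau\sigma$ changes sign across a weak edge. A strong edge separates a triangle $(\tau,\sigma)$ from a triangle $(\tau',\sigma')$ above it in the same channel. If their apexes lie at the same end of the edge, the condition is $\tau'-\ii\sigma'=\tau+\ii\sigma$. Otherwise it is $\tau'+\ii\sigma'=\tau+\ii\sigma$. The apexes coincide precisely on the horizontal edges of turning rows. With a suitable origin for $n$, the general solution in cell $(n,m)$ is therefore
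\begin{equation}
\sigma=s_m\kappa_n,\qquad \tau=(-1)^n\kappa_n,\qquad \kappa_n=\pm1 .
\label{class}
\end{equation}
Conversely, any two sequences $s,\kappa$ solve Eqs.~(\ref{flux}) and (\ref{tri}). \emph{Up to lattice symmetries and a global phase, the periodic ground states are thus exactly the states (\ref{class}) with periodic $s$ and $\kappa$.}

These are Korshunov's states. A turning row is a type I wall, and a column with $\kappa_n\ne\kappa_{n-1}$ is a type II wall. Indeed, for $s\equiv1$ the plaquettes on weak, diagonal and horizontal edges have vorticities of sign $(-1)^n$, $\kappa_n$ and $-\kappa_n$. The vortex triads are therefore straight for constant $\kappa$ and bend where $\kappa$ changes.

Let $\nu_1$ be the fraction of straight rows, that is, of \emph{missing} type I walls. Let $\nu_2$ be the fraction of columns carrying a type II wall. States (a), (b), (c) and (d) of Ref.~\cite{PB} have $(\nu_1,\nu_2)=(1,0)$, $(0,0)$, $(1,1)$ and $(0,1)$, respectively.

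Periodicity cannot be dropped from the classification. Let the weak edges form concentric hexagons about one hub. Then $\sigma$ changes sign six times around each ring-shaped channel, so the matching rules close. This gives a zero-energy point defect at which six type I walls meet.

\section{Order-by-disorder degeneracy lifting}
\label{obd}

\subsection{Collective excitation spectrum}

Set $D_i=U_in_i$ and absorb the condensate phases into the fluctuation operators. The Bogoliubov Hamiltonian \cite{PB} is
\[
\hat H_B=\delta\hat a^\dagger(\mathcal K+D)\delta\hat a
+\frac12\sum_iD_i(\delta\hat a_i\delta\hat a_i+\text{H.c.}),
\]
where $\mathcal K=\left(\begin{smallmatrix}G_*&-tu^\dagger\\-tu&G_\Delta\end{smallmatrix}\right)$. Its mode energies $\mathcal E$ obey
\begin{equation}
\prod(\omega^2+\mathcal E^2)=\det\begin{pmatrix}\mathcal K+D-\ii\omega&D\\D&\bar{\mathcal K}+D+\ii\omega\end{pmatrix}.
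\label{det}
\end{equation}
Up to a state-independent constant, the free energy is $f=T\tr\ln[2\sinh(\mathcal E/2T)]$. By the product formula for $\sinh$, a difference of free energies is $\frac T2\sum_\omega$ of the difference of the logarithms of Eq.~(\ref{det}), per hub. Here $\omega\in2\pi T\mathbb Z$, and $T\sum_\omega$ means $\int\dd\omega/2\pi$ at $T=0$.

We eliminate the rim sites, as was done for the XY model in Ref.~\cite{K05}. Each contributes a $2\times2$ block with determinant $d=\omega^2+G_\Delta^2+2G_\Delta D_\Delta$. Since $u^\dagger u=6$, the remaining hub matrix has scalar diagonal blocks $h$ and $\bar h$, with
\[
h=G_*+D_*-\ii\omega-6t^2(G_\Delta+D_\Delta+\ii\omega)/d .
\]
Its off-diagonal blocks are $D_*+t^2D_\Delta S/d$ and its conjugate, where $S=u^\top u$. Up to a state-independent factor, Eq.~(\ref{det}) is therefore
\begin{equation}
\det\big[\lambda^2-(x+S)^\dagger(x+S)\big],
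\label{sing}
\end{equation}
with $x=D_*d/t^2D_\Delta$ and $\lambda=|h|d/t^2D_\Delta$. Expanding $|h|^2$ gives
\begin{equation}
\lambda^2=(x+6)^2+\frac{d\,\omega^2(\omega^2+\Omega^2)}{t^4D_\Delta^2},
\label{lambda}
\end{equation}
where $\Omega^2=12t^2+G_*^2+2G_*D_*+G_\Delta^2+2G_\Delta D_\Delta$.

Our control parameter is the value of $x$ at $\omega=0$,
\begin{equation}
x_0=3\,\frac{U_*}{U_\Delta}\frac{n_*^2}{n_\Delta^2}+2\sqrt3\,\frac{U_*n_*}{t}\sqrt{\frac{n_*}{n_\Delta}} .
\label{x0}
\end{equation}
For $U_*=U_\Delta=U$ the equation for $\mu$ implies $1<n_*/n_\Delta<2$, so $x_0>2\sqrt3\,Un_*/t$. At weak coupling, $x_0\to12U_*/U_\Delta$.

\begin{table}[b]
\caption{Nonzero entries of the real symmetric matrices $W$ and $V$. The weak and horizontal edges join $(n,m)$ to $(n,m+1)$ and $(n+1,m)$. The diagonal is that of cell $(n,m)$.}
\label{WV}
\begin{ruledtabular}
\begin{tabular}{lcl}
&$W$&$V$\\ \hline
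weak&1&$-2s_m(\kappa_n+\kappa_{n-1})$\\
diagonal&2&$s_m\kappa_n$\\
horizontal&2&$\frac12\kappa_n(s_m+s_{m-1})+\sqrt2(-1)^n(s_m-s_{m-1})$\\
on site&0&$(s_m+s_{m-1})(\kappa_n+\kappa_{n-1})$
\end{tabular}
\end{ruledtabular}
\end{table}

Each off-diagonal entry of $S$ is a sum over two triangles of the products
\begin{align*}
u_{\rm low}u_{\rm up}&=(1-2\sqrt2\,\ii\sigma)/3,\\
u_{\rm ap}u_{\rm low,up}&=\big[2\sqrt2\mp\tau+\ii\sigma(1\pm2\sqrt2\,\tau)\big]/(3\sqrt2).
\end{align*}
The diagonal entries follow because Eq.~(\ref{tri}) and $u^\dagger u=6$ make every row of $S$ sum to 6. The result is
\[
S=\tfrac23(W-1)+\tfrac{\ii\sqrt2}{3}V,
\]
with $W$ and $V$ given in Table~\ref{WV}. Every row of $W$ sums to 10. In a real basis, Eq.~(\ref{sing}) becomes proportional to $\det M$, where
\begin{equation}
M=\begin{pmatrix}z-W&V/\sqrt2\\V/\sqrt2&\tilde z+W\end{pmatrix},
\label{M}
\end{equation}
with $z=\frac32(\lambda-x)+1$ and $\tilde z=\frac32(\lambda+x)-1$. We have $z\ge10$ and $\tilde z\ge3x_0+8$, with equality at $\omega=0$. This reduction is exact for all parameters.

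\subsection{Domain wall free energies}

Let $\langle\cdot\rangle$ denote the average over $k\in[0,2\pi]$, and put
\begin{gather*}
c=\cos k,\qquad y=z-4c,\\
\chi=\sqrt{y^2-4(5+4c)},\qquad r=2/(y+\chi).
\end{gather*}
Define
\begin{align}
\gamma_1&=\big\langle\big\{32\sin^2k-4[2+c-(2+7c)r]^2\big\}/\chi\big\rangle,\notag\\
\gamma_2&=16\langle(2-c)r\rangle,\notag\\
\gamma_3&=\big\langle[32-4(1+r)^2]\sin^2k/\chi\big\rangle,
\end{align}
and
\[
J_i=\frac T4\sum_\omega\frac{\gamma_i}{\tilde z},\qquad
\Lambda=\frac T4\sum_\omega\frac1{z\tilde z}>0 .
\]
The straight rows and the type II walls together contain a fraction $\delta=\nu_1(1-\nu_2)+\nu_2$ of the hubs. We call them \emph{defect lines}.

Our main result is the following. \emph{Let $x_0\ge2000$ and $T\ge0$. Then every periodic ground state satisfies}
\begin{gather}
f-f_b=J_1\nu_1(1-\nu_2)+J_2\nu_2+J_3\nu_1\nu_2+\mathcal R,\notag\\
|\mathcal R|\le\frac{3000}{x_0}\,\Lambda\delta ,
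\label{main1}
\end{gather}
\emph{where $J_1\ge\Lambda$, $J_2\ge28\Lambda$ and $J_3>0$. Moreover,}
\begin{equation}
f-f_b\ge\Lambda\Big[\tfrac14\nu_1(1-\nu_2)+27\nu_2\Big].
\label{main2}
\end{equation}
\emph{In particular, state (b) is the unique minimizer up to symmetries.} The rest of this section gives the proof.

We work at $z>10$. The estimates extend to $z=10$ by monotone convergence, since $\tr\ln(10-W)$ is finite. A Fourier transform along the rows turns $W$ into a chain with on-site term $4c$ and hopping $C_m=1+2\ee^{\ii s_mk}$. As $|C_m|^2=5+4c$, the dependence on $s$ can be gauged away. This is Korshunov's hidden symmetry \cite{K05}. It shows that $\tr\ln(z-W)$ and $\tr\ln(\tilde z+W)$ are the same in all states. It also gives the resolvent $\mathcal G=(z-W)^{-1}$:
\begin{equation}
\mathcal G_{mm'}(k)=\frac1\chi\prod_{m\le i<m'}rC_i\qquad(m\le m').
\label{green}
\end{equation}

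Introduce
\[
K=\tfrac12V\mathcal GV,\qquad Z=(\tilde z+W)^{-1/2}V\mathcal G^{1/2}/\sqrt2,
\]
and $q(\xi)=-\ln(1-\xi)-\xi$. Then
\begin{equation}
\tr\ln M=\text{const}-\tr\big[(\tilde z+W)^{-1}K\big]-Q,
\label{split}
\end{equation}
where $Q=\tr q(ZZ^\dagger)$. The leading state-dependent term is $-\tr K/\tilde z$, and it can be evaluated exactly.

The column of $V$ belonging to a hub in row $m$ is supported on rows $m$ and $m\pm1$. Denote its Fourier components there by $w_0$ and $w_\pm$. Equation~(\ref{green}) and the identity $1-r^2(5+4c)=r\chi$ give
\begin{align*}
2K_{jj}=\Big\langle&\big|w_0+rC_mw_++r\bar C_{m-1}w_-\big|^2/\chi\\
&+r\big(|w_+|^2+|w_-|^2\big)\Big\rangle .
\end{align*}
By mirror symmetry it suffices to take $s_m=1$, and an overall sign is irrelevant. Off a type II wall $w_+=\ee^{-\ii k}-4$, and on a wall $w_+=\ee^{-\ii k}$. The other components are as follows.
\begin{itemize}
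\item In a turning row, $w_-=-w_+$ and $|w_0|^2=32\sin^2k$.
\item In a straight row off a wall, $w_-=\bar w_+$ and $w_0=4+2c$.
\item In a straight row on a wall, $w_-=-\bar w_+$ and $w_0=-2\ii\sin k$.
\end{itemize}
Off a wall, $2K_{jj}$ therefore equals
\[
\Gamma_b=\big\langle32\sin^2k/\chi+(34-16c)r\big\rangle
\]
in a turning row and $\Gamma_a=\Gamma_b-\gamma_1$ in a straight row. On a wall the corresponding values are $\Gamma_b-\gamma_2$ and $\Gamma_b-\gamma_2-\gamma_3$. Averaging over the hubs gives
\begin{equation}
2\tr K=\Gamma_b-\gamma_1\nu_1(1-\nu_2)-\gamma_2\nu_2-\gamma_3\nu_1\nu_2 .
\label{trK}
\end{equation}

\subsection{Bounds on the wall terms}

Since $y\ge6$ and $0\le\chi\le y$, we have $1/y\le r\le1/3$. Thus $\gamma_3>0$. Using $1/y\ge1/z+4c/z^2$, we also get
\begin{equation}
z\gamma_2\ge32-32/z\ge28.8 .
\label{g2}
\end{equation}
The type I term needs more care because it changes sign. It is positive at $z=10$, whereas $z\gamma_1\to-2$ as $z\to\infty$. High frequencies thus favor (a) over (b).

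We first evaluate $\Gamma_a$ and $\Gamma_b$ at $z=10$. Let $\vartheta=\pi^{-1}\arctan(1/\sqrt2)$. Here $\chi=4\sqrt{(1-c)(5-c)}$ and $r=(y-\chi)/(10+8c)$. The substitution $1+c=6\sin^2\phi$ gives
\begin{gather*}
\langle32\sin^2k/\chi\rangle=48\vartheta-16\sqrt2/\pi,\\
\langle r\rangle=16\vartheta-3,\qquad\langle cr\rangle=5-23\vartheta-\sqrt2/\pi .
\end{gather*}
Hence $\Gamma_b(10)=960\vartheta-182<6.1$.

In state (a), $W$ and $V$ are translation invariant, with symbols
\begin{align*}
W&=4\cos k+4\cos(k+k')+2\cos k',\\
V&=9(1-\cos k')-\tfrac12(10-W).
\end{align*}
Averaging $V^2/(10-W)$ over $k$ and setting $\xi=\cos(k'/2)$ yields
\begin{align*}
\Gamma_a(10)&=\frac{162}{\pi}\int_0^1\frac{(1-\xi^2)\,\dd\xi}{\sqrt{9-\xi^2}}-\frac{13}2\\
&=1134\vartheta+162\sqrt2/\pi-290<5.0913 .
\end{align*}

To reach other values of $z$, we use that each $\Gamma$ has the form $\int\dd\varrho(\epsilon)/(z-\epsilon)$. Here $\varrho$ is a spectral measure of $W$, so it is positive and supported in $[-10,10]$. Its moments in state (a), $\alpha_p$, are the averages of $V^2W^p$ over $k$ and $k'$. Its moments in state (b) follow by expanding $1/\chi$ and $r$:
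\begin{align*}
\beta_p=\sum_\ell\binom p{2\ell}\binom{2\ell}\ell\Big\langle&(4c)^{p-2\ell}(5+4c)^\ell\\
&\times\Big[32\sin^2k+\frac{34-16c}{\ell+1}\Big]\Big\rangle .
\end{align*}
These averages of trigonometric polynomials are listed in Table~\ref{mom}.

\begin{table}
\caption{Exact moments of the spectral measures.}
\label{mom}
\begin{ruledtabular}
\begin{tabular}{crrr}
$p$&$\alpha_p$&$\beta_p$&$(\beta_p-\alpha_p)/10^p$\\ \hline
0&52&50&$-2$\\
1&$-60$&$-32$&2.8\\
2&408&634&2.26\\
3&$-564$&336&0.9\\
4&8088&17860&0.9772\\
5&$-4440$&53120&0.5756\\
6&246480&757170&0.51069\\
7&246540&4079600&0.383306
\end{tabular}
\end{ruledtabular}
\end{table}

Put $v=10/z\in(0,1]$. After $p$ terms of the expansion of $z\Gamma$ in $1/z$, the remainder is
\[
z^{-p}\int\frac{z\,\epsilon^p}{z-\epsilon}\,\dd\varrho(\epsilon).
\]
For even $p$ it is nonnegative. For odd $p$ the integrand decreases with $z$, so the remainder is at most $v^p$ times its value at $z=10$.

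Taking $p=1$ gives $z\Gamma_a\le52$ and $z\Gamma_b\le50+11v$. As $K$ is positive semidefinite and $\gamma_2,\gamma_3>0$, all its entries, in every state, obey
\begin{equation}
2z|K_{jj'}|\le52+9v .
\label{Kmax}
\end{equation}
Now take $p=7$ for $\Gamma_a$ and $p=8$ for $\Gamma_b$. The remainder of $z\Gamma_a$ is at most $(50.913-50.52688)v^7$. This is smaller than the term $0.40796v^7$ of $z\Gamma_b$. Therefore
\begin{align}
z\gamma_1\ge{}&-2+2.8v+2.26v^2+0.9v^3\notag\\
&+0.9772v^4+0.5756v^5+0.51069v^6 .
\label{g1}
\end{align}

\subsection{Higher-order corrections}

We must now show that the remaining terms of Eq.~(\ref{split}) differ from their values in state (b) by an amount proportional to $\delta$. A bound proportional to the area would not exclude dilute defects.

We begin with the norm of $Z$. In the real and imaginary parts of a hub field $\psi$, the nonnegative form $\|\re(u\psi)\|^2$ is proportional to the form of $M$ at $z=10$, $\tilde z=8$, up to the sign of $V$. Hence $0\le8+W\le18$ and $V^2/2\le18(10-W)$. Also $\|S\|\le6$ gives $V^2/2\le81$. Together these imply $V^2/2\le81(z-W)/(z-\frac{11}2)$, so
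\begin{equation}
\|Z\|^2\le\varepsilon:=\frac{81}{(z-\frac{11}2)(\tilde z-8)}\le0.003 .
\end{equation}

The defect lines cut the lattice into rectangles, possibly unbounded. Inside each one, $W$ and $\pm V$ agree with a translate of state (b). The same is true of $K$, because by Eq.~(\ref{green}) the resolvent between two rows depends only on the slopes between them.

For state (b) itself we take $s_m=(-1)^m$ and $\kappa_n=1$. The maps
\begin{equation}
(n,m)\mapsto(n+1,-m),\quad(n,m)\mapsto(1-n,m+1)
\label{sym}
\end{equation}
preserve $W$ and reverse $V$. Together with even translations they act transitively on the hubs, so all hubs of (b) are equivalent.

Consider the second term of Eq.~(\ref{split}), and expand $(\tilde z+W)^{-1}$ in powers of $W$. The entry $(W^pK)_{jj}$ is a sum over $p$-step walks from $j$, with total weight $10^p$. Each walk is multiplied by an entry of $K$. Walks that avoid the defect lines contribute exactly as in (b). Since $W/10$ is doubly stochastic, the other walks have weight at most $(p+1)10^p\delta$ on average over $j$. The walks left unmatched in (b) have the same weight. By Eq.~(\ref{Kmax}), the terms with $p\ge1$ therefore differ from those of (b) by at most
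\begin{equation}
\delta\,\frac{52+9v}{z}\sum_{p\ge1}\frac{(p+1)10^p}{\tilde z^{\,p+1}}
\le20.1\,\delta\,\frac{52+9v}{z\tilde z^2}.
\label{err1}
\end{equation}

For $Q$ we use Dirichlet decoupling. On a finite torus with any twist, consider the sum of $q$ over the squared singular values of $Z$. These singular values are the minimax values of the bilinear form $V/\sqrt2$ in the norms defined by $z-W$ and $\tilde z+W$. Deleting a hub restricts each of the two arguments to a subspace of codimension one. At each restriction the singular values interlace \cite{Horn}. Deleting a hub thus lowers the sum by an amount between $0$ and $2q(\varepsilon)$.

Take an $L\times L$ torus, with $L$ an even multiple of the periods of $s$ and $\kappa$. Delete the defect lines and one further row and column, $N_d$ hubs in all. What remains is a set of decoupled finite rectangles $X$, with sums $Q_X$ that do not depend on the twist. Averaging over the twist gives
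\begin{equation}
0\le L^2Q-\sum_XQ_X\le2q(\varepsilon)N_d .
\label{cut1}
\end{equation}

A rectangle $X$ of $L_1\times L_2$ hubs also occurs in (b). We can tile (b) periodically with symmetry copies of $X$, separated by single rows and columns. If $L_1$ is even, the maps (\ref{sym}) and even translations move $X$ to any position, so a rectangular grid works. If $L_1$ is odd, we fill one horizontal band using translations by $L_1+1$. We obtain the next band by an even translation, combined if necessary with the second map, and allow it a horizontal offset. Deleting the separating hubs gives
\begin{equation}
0\le(L_1+1)(L_2+1)Q_b-Q_X\le2q(\varepsilon)(L_1+L_2+1).
\label{cut2}
\end{equation}
This also holds for the empty rectangles between adjacent defect lines, since $0\le Q_b\le q(\varepsilon)$.

Summed over $X$, the factors $(L_1+1)(L_2+1)$ add up to $L^2$, and the factors $L_1+L_2+1$ add up to $N_d$. Comparing with Eq.~(\ref{cut1}) and letting $L\to\infty$, we find
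\begin{equation}
|Q-Q_b|\le2q(\varepsilon)\,\delta\le\frac{\varepsilon^2}{1-\varepsilon}\,\delta .
\label{err2}
\end{equation}

We now combine Eqs.~(\ref{split}), (\ref{trK}), (\ref{err1}) and (\ref{err2}), using $\tilde z\ge3x_0+8\ge6008$. At every frequency,
\begin{align}
\Big|2z\tilde z\,&(\tr\ln M-\tr\ln M_b)\notag\\
&-z\big[\gamma_1\nu_1(1-\nu_2)+\gamma_2\nu_2+\gamma_3\nu_1\nu_2\big]\Big|\le\delta\,e(v),
\label{point}
\end{align}
where
\[
e(v)=\frac1{x_0}\Big[697+121v+\frac{440v}{(1-0.55v)^2}\Big]\le\frac{3000}{x_0}.
\]
Multiplying by $T/(4z\tilde z)$ and summing over $\omega$ proves Eq.~(\ref{main1}).

\subsection{Sum over frequencies}

It remains to show that the low frequencies, which favor (b), outweigh the high ones. Let $[\,\cdot\,]_\omega$ denote the average over $\omega$ with weight $1/(z\tilde z)$. We claim that, for all parameters and temperatures,
\begin{equation}
[v^p]_\omega\ge\eta_p:=4^{-p}\binom{2p}p\qquad(p\ge1).
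\label{lemma}
\end{equation}

By Eq.~(\ref{lambda}),
\[
z\tilde z=\tfrac94\big[\lambda^2-(x+6)^2\big]+30x+80
\]
is a polynomial in $\omega^2$ with positive coefficients. Put $g(\omega)=10\tilde z(0)/(z\tilde z)$. Then $g(0)=1$, and $(1/g-1)/\omega^2$ is increasing in $|\omega|$. Also $v\ge g$, because $\tilde z\ge\tilde z(0)$. It therefore suffices to prove that $\sum_\omega F(g)\ge0$, where $F(g)=g^{p+1}-\eta_pg$.

The function $F$ decreases up to some point $g_*\in(0,1)$ and increases after it. Choose the Lorentzian $g_L=\xi/(\xi+\omega^2)$ that equals $g_*$ at the same frequency as $g$. Below that frequency $g\ge g_L\ge g_*$, and above it $g\le g_L\le g_*$. Thus $F(g)\ge F(g_L)$ everywhere.

For the Lorentzian we use
\[
T\sum_\omega\frac1{\xi+\omega^2}=\frac{\coth(\sqrt\xi/2T)}{2\sqrt\xi}.
\]
The numerator equals $1+2\sum_{\ell\ge1}\ee^{-\ell\sqrt\xi/T}$ and is completely monotone in $\xi$. When we apply $(-\partial_\xi)^p/p!$, every term in Leibniz's rule is therefore nonnegative. Keeping only the term that differentiates $\xi^{-1/2}$ gives $\sum g_L^{p+1}\ge\eta_p\sum g_L$. This proves Eq.~(\ref{lemma}), including at $T=0$.

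Equations~(\ref{g1}) and (\ref{lemma}) give $J_1/\Lambda=[z\gamma_1]_\omega>1.05$, and Eq.~(\ref{g2}) gives $J_2\ge28.8\Lambda$. Finally, on $[0,1]$,
\[
\frac{v}{(1-0.55v)^2}\le v+1.1v^2+0.9075v^3+1.931v^4 .
\]
For $x_0\ge2000$ it follows that
\begin{align*}
z\gamma_1-e\ge{}&-2.35+2.51v+2.01v^2+0.7v^3\\
&+0.55v^4+0.57v^5+0.51v^6 .
\end{align*}
All nonconstant coefficients are positive, so Eq.~(\ref{lemma}) yields $[z\gamma_1-e]_\omega>0.28$. Also $z\gamma_2-e>27$ and $\gamma_3>0$. Inserting these bounds into the frequency sum of Eq.~(\ref{point}) proves Eq.~(\ref{main2}).

\section{Conclusion}
\label{concl}

We have classified the periodic mean field ground states of bosons on the half-flux dice lattice for all repulsive interactions. For $x_0\ge2000$ we have proved that harmonic fluctuations select state (b) from this entire family at every temperature. None of our constants depends on the period. The bounds therefore also apply to aperiodic sequences $s$ and $\kappa$, if their free energy is defined through periodic approximants.

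Equation~(\ref{main1}) explains the selection. To leading order in $1/x_0$, parallel walls do not interact. A single type I wall in state (a) already lowers the free energy, by $J_1$ per hub along its length, so all such walls are inserted. A type II wall in state (b) costs $J_2$ per hub. At high temperature only $\omega=0$ contributes, and $J_i=T\gamma_i(10)/(12x_0+32)$, with
\begin{align*}
\gamma_1(10)&=108-174\vartheta-162\sqrt2/\pi\approx0.986,\\
\gamma_2(10)&=16\big(55\vartheta+\sqrt2/\pi-11\big)\approx3.606 .
\end{align*}
The effect comes from the matrix $V$, which couples density and phase fluctuations. This coupling is absent from the XY model, which is why no harmonic selection was found there \cite{K05}.

Two questions remain open. Bogoliubov theory is the leading correction at large occupation and fixed $U_in_i/t$, and we have not estimated the anharmonic terms that compete with it at finite occupation. Nor have we proved selection for $x_0<2000$, where our classification and the exact reduction (\ref{M}) still hold. Because $\gamma_1$ changes sign with frequency, extending the proof to the couplings of Ref.~\cite{PB} will require much sharper control of the interactions between type I walls.

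\end{document}
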